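\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Rosenthal's inequalities and thinning]{Rosenthal's inequalities in quasi-Banach lattices and thinning of spread measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a random set such that $\PP(T\subset S)\le p^{|T|}$ for every $T$. We prove that if each point of $S$ is deleted independently with probability $\delta$, then the remaining set is stochastically dominated by a Bernoulli set of density $O(p\log^{14}(1/\delta))$. This is an exponential improvement on the density $p/\delta$ given by the method which recently settled Talagrand's thinning conjecture, and it is optimal up to the exponent of the logarithm. We deduce Rosenthal-type inequalities for positive polynomials of degree $d$ in independent random variables with values in an arbitrary quasi-Banach lattice, with polylogarithmic dependence of the density on $d$. Neither symmetry nor convexity of the lattice is assumed.
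\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\dots,f_n)$ be a sequence of independent nonnegative random variables, let $E$ be a quasi-Banach lattice and let $X$ be a symmetric function space on $(0,1)$ (the terminology is collected in Section \ref{prelim}). We call $F:[0,\infty)^n\to E$ a \emph{positive map of order $d$} if
$$F(x)=\sum_{A\subset\{1,\dots,n\},\ |A|\le d}\varphi_A\big((x_k)_{k\in A}\big),$$
where every $\varphi_A$ is nondecreasing with values in the positive cone of $E$. Examples are $\sum_kx_ke_k$ in a sequence lattice, for which $d=1$, and polynomials of degree $d$ with positive coefficients. We look for a deterministic description of
\begin{equation}\label{quantity}
\big\|\,\|F(f)\|_E\,\big\|_X.
\end{equation}

When $F(x)=\sum_kx_ke_k$ and $E$ is a symmetric sequence space, this problem has a long history. It begins with Rosenthal \cite{Ros} and continues in the work of Johnson and Schechtman \cite{JS}, of Gordon, Litvak, Sch\"utt and Werner \cite{GLSW} and of Montgomery-Smith \cite{MS}; see the survey \cite{AS}. The answer is expressed through the disjoint sum of the $f_k$. Jiao, Sukochev, Xie and Zanin \cite{JSXZ} removed convexity: they determined the spaces $X$ with the Fatou property for which this answer is valid for all symmetric quasi-Banach $E$.

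Without symmetry, the disjoint sum no longer determines \eqref{quantity}. Talagrand \cite{Tal} proposed to describe such quantities by optimal union bounds or, dually, by spread measures. Let $I$ be a finite set, let $p=(p_v)_{v\in I}$ be nonnegative and write $p^T=\prod_{v\in T}p_v$. A random set $S\subset I$ is \emph{$p$-spread} if
$$\PP(T\subset S)\le p^T,\qquad T\subset I.$$
Let $\PP_r$ be the law of the random set which contains each $v$ independently with probability $\min\{r_v,1\}$. The central question is how much of a $p$-spread set fits inside a set of law $\PP_r$. Two methods address it.

The first one is combinatorial. It gave the fractional and the integral forms of the Kahn--Kalai conjecture \cite{FKNP,PP1}: if $|S|\le\ell$, then a set of density $O(p\log\ell)$ is likely to contain a possible value of $S$. It also gave Talagrand's conjecture on selector processes \cite{PP2}. By Pham's sharp form of the latter result \cite{Pham}, density $O(p\log(1/\delta))$ suffices to capture all but a proportion $\delta$ of a prescribed weight. This controls the uncovered part of $S$ only through linear functionals, which is not enough for quasi-norms.

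The second method is Fourier analytic. Li \cite{Li} introduced it to prove the fractional form of Talagrand's discrete convexity conjecture; see \cite{PT} for a variant and \cite{OAI2} for the integral form. Fang and Wang \cite{FW} adapted it to prove Talagrand's stronger thinning conjecture \cite[Conjecture 7.8]{Tal}. Let $S_\delta$ denote the set obtained from $S$ by deleting each point independently with probability $\delta$. This method shows that $S_\delta$ is stochastically dominated by $\PP_r$ with $r$ of order $p/\delta$. It thus controls every monotone functional, but at an exponentially higher density than the first method. We know of no better bound in the literature.

Our main result gives the stronger conclusion at a polylogarithmic density.

\begin{theorem}\label{thinning}
Let $S$ be a $p$-spread random set and let $0<\delta\le\frac12$. Then $S_\delta$ can be coupled with a random set $R$ of law $\PP_r$, where
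$$r=10^7\,p\,\log_2^{14}(1/\delta),$$
in such a way that $S_\delta\subset R$ almost surely.
\end{theorem}

A logarithm is necessary. If $S$ is a uniformly chosen point of an $m$-point set, then $p=1/m$, and domination forces $(1-r)^m\le\delta$. For large $m$ this means $r\ge(1-o(1))\,p\ln(1/\delta)$. We expect that the exponent $14$ can be replaced by $1$, but we do not prove this.

A family $\mathcal N$ of subsets of $I$ is \emph{weakly $p$-small} if there are $w_T\ge0$ such that $\sum_Tw_Tp^T\le\frac12$ and $\sum_{T\subset S}w_T\ge1$ for all $S\in\mathcal N$. Say that sets $R_1,\dots,R_q$ \emph{almost contain} $S$ if every point of $S$ is missing from at most one of them.

\begin{corollary}\label{convexity}
Let $q\ge2$ be an integer and let $r=10^7p\log_2^{14}q$.
\begin{enumerate}[{\rm (1)}]
\item Every $p$-spread set can be coupled with $q$ sets, each of law $\PP_r$, which almost contain it.
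\item If $\PP_r(\mathcal D)\ge1-\frac1{2q}$, then the sets which are not almost contained in any $q$ members of $\mathcal D$ form a weakly $p$-small family.
\end{enumerate}
\end{corollary}

For $q=2$ this is, up to a constant, the theorem of Li. If $q>|S|$, then one of the $q$ sets contains $S$; accordingly, Theorem \ref{thinning} with $\delta=1/(2\ell)$ gives the fractional Kahn--Kalai theorem with $\log^{14}\ell$ in place of $\log\ell$. Thus, up to this exponent, the two theorems are the extreme cases of a single statement. For constant $p$, the rounding theorem of \cite{OAI1} allows one to take $w_T\in\{0,1\}$ in (2) after increasing the constant.

We return to \eqref{quantity}. To keep the linear programs finite, we assume that each $f_k$ takes finitely many values; no constant will depend on their number. Let $\Omega_k$ consist of $0$ and the atoms of $f_k$, and let $\Omega=\prod_k\Omega_k$, ordered coordinatewise. Denote by $|a|$ the number of nonzero coordinates of $a\in\Omega$. A random vector $g$ in $\Omega$, with arbitrarily dependent coordinates, is \emph{$\theta$-dominated} by $f$ if
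$$\PP(g\ge a)\le\theta^{|a|}\prod_k\PP(f_k\ge a_k),\qquad a\in\Omega.$$
The corresponding deterministic quantity is
$$\mathcal C_\theta(\lambda)=\min\sum_{a\in\Omega}w(a)\,\theta^{|a|}\prod_k\PP(f_k\ge a_k),$$
where the minimum is over all $w\ge0$ such that $\sum_{a\le x}w(a)\ge1$ whenever $x\in\Omega$ and $\|F(x)\|_E>\lambda$. Below, $C_E$ is the constant in the quasi-triangle inequality.

\begin{theorem}\label{rosenthal}
Let $F$ be a positive map of order $d$ with values in a quasi-Banach lattice $E$. Set
$$\theta_d=\big(4\cdot10^7\log_2^{14}(d+1)\big)^{-1},\qquad K=(2C_E)^{\lceil\log_2(d+1)\rceil}.$$
If $g$ is $\theta_d$-dominated by $f$, then for every $\lambda\ge0$
\begin{equation}\label{comparison}
\PP\big(\|F(g)\|_E>K\lambda\big)\le(d+1)\,\PP\big(\|F(f)\|_E>\lambda\big).
\end{equation}
Consequently,
\begin{equation}\label{capacity}
\frac{\mathcal C_{\theta_d}(K\lambda)}{d+1}\le\PP\big(\|F(f)\|_E>\lambda\big)\le\mathcal C_1(\lambda).
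\end{equation}
If $\theta_d$ is replaced by a number $\theta$ with $1/\theta<\ln\big(d/\ln(d+1)\big)$, then \eqref{comparison} fails for $E=\mathbb R$, whatever the value of $K$.
\end{theorem}

\begin{corollary}\label{formula}
Let $\rho(t)=\inf\{\lambda\ge0:\mathcal C_1(\lambda)\le t\}$, $0<t<1$. For every symmetric quasi-Banach or symmetric $\Delta$-normed function space $X$, we have
$$\big\|\,\|F(f)\|_E\,\big\|_X\approx_{d,E,X}\|\rho\|_X.$$
\end{corollary}

Unlike the formula of \cite{JSXZ}, this one is variational. Since it does not track the dependence on $d$, it could also be derived from \cite{FW}. The new feature of Theorem \ref{rosenthal} is the nearly optimal size of $\theta_d$; the density $p/\delta$ would give $\theta_d$ of order $1/d$.

The proof of Theorem \ref{thinning} is an iteration in which each step replaces $\delta$ by $\delta^{5/3}$ and multiplies the density by a constant. The difficulty is that the uncovered part of $S$ need not be spread once the covering set is known. We show that adding independent points to the covering set restores spreadness in an $L_2$ sense, and that this weak form suffices to build a better coupling. To repeat the step, we keep the covering set inside the union of $S$ and an independent set, and we keep the uncovered points inside a chain of further independent sets.

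The use of signed kernels and of spreadness in an orthogonal expansion comes from \cite{Li,FW,PT}. Lemma \ref{hyper} is a form of hypercontractivity for global functions in the sense of \cite{KLLM}. We prove it directly by symmetrization, a device going back to Bourgain \cite{Bou}.

Section \ref{prelim} contains notation and two classical results. Theorem \ref{thinning} and Corollary \ref{convexity} are proved in Section \ref{sec3}, and Theorem \ref{rosenthal} and Corollary \ref{formula} in Section \ref{sec4}.

\section{Preliminaries}\label{prelim}

\subsection{Quasi-Banach lattices and symmetric spaces}

We use only two properties of a quasi-Banach lattice $E$: the inequality $0\le a\le b$ implies $\|a\|_E\le\|b\|_E$, and $\|a+b\|_E\le C_E(\|a\|_E+\|b\|_E)$ with $C_E\ge1$. Iteration gives
\begin{equation}\label{quasi}
\Big\|\sum_{j=1}^ma_j\Big\|_E\le(2C_E)^{\lceil\log_2m\rceil}\max_{j\le m}\|a_j\|_E.
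\end{equation}

The decreasing rearrangement of a random variable $h$ is
$$\mu(t,h)=\inf\{\lambda\ge0:\PP(|h|>\lambda)\le t\},\qquad 0<t<1.$$
We refer to \cite{JSXZ} for symmetric quasi-Banach and symmetric $\Delta$-normed function spaces. In both cases, $\|h\|_X$ is a monotone function of $\mu(h)$ and satisfies a quasi-triangle inequality. For an integer $m\ge1$, the function $t\mapsto\mu(t/m,h)$ is equimeasurable with a sum of $m$ disjoint copies of $\mu(h)\one_{(0,1/m)}$. Hence, for every $c>0$,
\begin{equation}\label{dilation}
\|c\,\mu(\cdot/m,h)\|_X\lesssim_{c,m,X}\|h\|_X.
\end{equation}

\subsection{Random sets and couplings}

A \emph{Poisson set of intensity $t=(t_v)_{v\in I}$} contains each $v$ independently with probability $1-e^{-t_v}$. Intensities add under independent unions. An \emph{envelope} of a Poisson set $Y$ of intensity $t$ is the union $G$ of $Y$ and an independent Poisson set of intensity $31t$. Since $1-e^{-s}\ge s/2$ on $[0,1]$, we have
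\begin{equation}\label{envelope}
\PP(v\in Y\mid v\in G)\le\frac1{16}\qquad\text{if }0<32t_v\le1.
\end{equation}

Every function $h$ of independent variables $(\zeta_v)_{v\in I}$ has an orthogonal Hoeffding decomposition $h=\sum_{R\subset I}h_R$. Here $h_R$ depends only on $(\zeta_v)_{v\in R}$ and has mean zero in each of these variables.

The first of the two classical results that we need is the finite case of Strassen's theorem \cite{Str}, that is, the weighted marriage theorem.

\begin{lemma}\label{strassen}
Let $\xi_1,\xi_2$ be random elements of finite sets $\Xi_1,\Xi_2$ and let $\mathcal R\subset\Xi_1\times\Xi_2$. Denote by $\mathcal R(H)$ the set of points related to some point of $H\subset\Xi_1$. If $\PP(\xi_1\in H)\le\PP(\xi_2\in\mathcal R(H))$ for all $H$, then there is a coupling with $(\xi_1,\xi_2)\in\mathcal R$ almost surely.
\end{lemma}

The second is Bonami's inequality \cite{Bon} with exponent $6$.

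\begin{lemma}\label{bonami}
For independent symmetric signs $(\varepsilon_v)_{v\in I}$ and real numbers $c_B$,
$$\Big\|\sum_{B\subset I}c_B\prod_{v\in B}\varepsilon_v\Big\|_6^2\le\sum_{B\subset I}5^{|B|}c_B^2.$$
\end{lemma}

\section{Proofs of Theorem \ref{thinning} and Corollary \ref{convexity}}\label{sec3}

Lemmas \ref{contraction}--\ref{recouple} construct a coupling from an $L_2$ form of conditional spreadness. Lemmas \ref{hyper} and \ref{dilute} obtain such spreadness from a given coupling. The theorem follows by alternating the two steps.

Fix the law of a $p$-spread set $S$. We may assume that all $p_v$ are positive. Fix an integer $N\ge1$ such that $2^Np_v\ge1$ for all $v$. For $0<\delta<1$, a family of \emph{$\delta$-labels} is a family $\tau=(\tau_v)_{v\in I}$ of independent variables in $\{0,\dots,N\}$ with
$$\PP(\tau_v>i)=\delta2^{-i},\qquad0\le i<N.$$
For $L\ge1$, we call the pair $(L,\delta)$ \emph{admissible} if $S$ can be realized together with $\delta$-labels $\tau$ and random sets $G,Y,Z_1,\dots,Z_N$ so that the following conditions hold.
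\begin{enumerate}
\item[(A1)] $S$, $\tau$ and $G$ are independent, and $G$ is a Poisson set of intensity $32Lp$.
\item[(A2)] $Y,Z_1,\dots,Z_{N-1}$ are independent Poisson sets, $Y$ has intensity $Lp$, $Z_i$ has intensity $2^{i+8}p$, and $Z_N=I$.
\item[(A3)] $Y\subset S\cup G$, and every $v\in S$ belongs to $Y\cup\bigcup_{1\le i\le\tau_v}Z_i$.
\end{enumerate}
In this case $Y$ contains $\{v\in S:\tau_v=0\}$, which has the law of $S_\delta$.

\begin{lemma}\label{contraction}
In the setting of Lemma \ref{strassen}, let $\Lambda:L_2(\xi_1)\to L_2(\xi_2)$ be a linear contraction which preserves expectations. Suppose that $\Lambda\one_H$ vanishes outside $\mathcal R(H)$ for every $H$. Then there is a coupling with $(\xi_1,\xi_2)\in\mathcal R$ almost surely.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$\PP(\xi_1\in H)=\EE\Lambda\one_H\le\PP(\xi_2\in\mathcal R(H))^{1/2}\,\PP(\xi_1\in H)^{1/2}.$$
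Hence Lemma \ref{strassen} applies.
\end{proof}

The operator $\Lambda$ is not required to be positive. Its main one-dimensional factor is supplied by the next lemma.

\begin{lemma}\label{chain}
Let each of the random variables $\tau$ and $\sigma$ take every value in $\{0,\dots,N\}$ with positive probability, and set $r_i=\PP(\sigma=i\mid\sigma\ge i)$. There is a linear map $\Gamma:L_2(\tau)\to L_2(\sigma)$ with $\Gamma1=1$ such that
\begin{enumerate}[{\rm (1)}]
\item $(\Gamma h)(j)$ depends only on $h(j),\dots,h(N)$;
\item if $h$ has mean zero, then so does $\Gamma h$, and
$$\|\Gamma h\|_2^2\le\max_{i<N}\frac{1-r_i}{r_i\,\PP(\tau>i)}\cdot\|h\|_2^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i<N$, set $\alpha_i=\PP(\tau=i\mid\tau\ge i)$ and
$$\psi_i=\one_{\tau=i}-\alpha_i\one_{\tau\ge i},\qquad\chi_i=r_i^{-1}\one_{\sigma=i}-\one_{\sigma\ge i}.$$
Together with $1$, these functions form orthogonal bases of $L_2(\tau)$ and $L_2(\sigma)$, respectively. Moreover,
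$$\|\psi_i\|_2^2=\alpha_i\PP(\tau>i),\qquad\|\chi_i\|_2^2=\PP(\sigma\ge i)\frac{1-r_i}{r_i}.$$
Define $\Gamma1=1$ and $\Gamma\psi_i=\alpha_i\chi_i$. Then (2) is immediate.

To prove (1), put $H_i=\EE(h(\tau)\mid\tau\ge i)$ and $\Delta_i=h(i)-H_{i+1}$. We have $H_i=H_{i+1}+\alpha_i\Delta_i$, so that $H_0-\sum_{i<j}\alpha_i\Delta_i=H_j$. It follows that $h=H_0+\sum_i\Delta_i\psi_i$ and that
$$(\Gamma h)(j)=H_j+\alpha_j(r_j^{-1}-1)\Delta_j\quad(j<N),\qquad(\Gamma h)(N)=h(N).\qedhere$$
\end{proof}

\begin{lemma}\label{recouple}
Let $L\ge0$, $0<\delta\le1$ and $0<\eta<1$, and assume that $32(L+256)p_v\le1$ for all $v$. Suppose that $S$ is realized together with random sets $J,G,W$ such that
\begin{enumerate}[{\rm (i)}]
\item $S,J,G$ are independent, $J$ has law $\PP_\delta$, and $G$ and $W$ are Poisson sets of intensities $32Lp$ and $Lp$;
\item $S\setminus J\subset W\subset S\cup G$;
\item for every $T\subset I$ and every real function $\phi$ of $(S,J,G)$,
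$$\big\|\EE\big(\phi\,\one_{T\subset S\setminus W}\mid W\big)\big\|_2^2\le(64\eta p)^T\|\phi\|_2^2.$$
\end{enumerate}
Then $(L+256,\delta\eta)$ is admissible.
\end{lemma}

\begin{proof}
{\bf Step 1:} We describe the required coupling. Write $\omega=(S,J,G)$. Let $\tau'$ be a family of $\eta$-labels and let $G'$ be a Poisson set of intensity $32\cdot256p$, with $\omega,\tau',G'$ independent. Put $\zeta_v=(\tau'_v,\one_{v\in G'})$ and $\xi_1=(\omega,\zeta)$.

Let $Z_0,\dots,Z_{N-1}$ be Poisson sets, independent of each other and of $W$, where $Z_i$ has intensity $2^{i+8}p$. Let $Z_N=I$. Put
$$z_v=(\one_{v\in Z_i})_{i<N},\qquad\sigma_v=\min\{i:v\in Z_i\},\qquad\xi_2=(W,z).$$
Define the relation $\mathcal R$ between the values of $\xi_1$ and $\xi_2$ by
\begin{equation}\label{relation}
S\setminus J\subset W\subset S\cup G,\qquad Z_0\subset S\cup G',\qquad\sigma_v\le\tau'_v\ \text{ for }v\in S\setminus W.
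\end{equation}
Suppose that $\xi_1$ and $\xi_2$ are coupled so that \eqref{relation} holds. The variables $\tau_v=\tau'_v\one_{v\in J}$ are $\delta\eta$-labels. Since $S\setminus W\subset J$, conditions (A1)--(A3) hold for $(L+256,\delta\eta)$ with these labels, with $Y=W\cup Z_0$ and with $G\cup G'$ in place of $G$. It therefore suffices to construct an operator as in Lemma \ref{contraction}.

{\bf Step 2:} For each $v$, we define three operators from $L_2(\zeta_v)$ to $L_2(z_v)$. Each of them fixes the constants and preserves expectations.

The operator $A_v$ averages over $\one_{v\in G'}$ and then applies the map of Lemma \ref{chain} for $(\tau'_v,\sigma_v)$. Here $r_i=1-\exp(-2^{i+8}p_v)$, whence $(1-r_i)/r_i\le(2^{i+8}p_v)^{-1}$. Thus the norm of $A_v$ on mean zero functions is at most $(256\eta p_v)^{-1/2}$. The number $(A_vh)(z_v)$ involves only those values of $h$ for which $\tau'_v\ge\sigma_v$.

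The operator $B_v$ is the conditional expectation given $z_v$ for the auxiliary joint law in which $G'$ is an envelope of $Z_0$, and $(Z_0,G'),\tau',Z_1,\dots,Z_{N-1}$ are independent. Put $a=\PP(v\in Z_0)$ and $b=\PP(v\in G')$. The norm of $B_v$ on mean zero functions is the correlation of $\one_{v\in Z_0}$ and $\one_{v\in G'}$. By \eqref{envelope}, it equals
$$\Big(\frac{a(1-b)}{b(1-a)}\Big)^{1/2}\le\Big(\frac ab\Big)^{1/2}\le\frac14.$$
The number $(B_vh)(z_v)$ involves only those values of $h$ for which $\one_{v\in G'}\ge\one_{v\in Z_0}$.

Finally, $M_v$ is the expectation. Set
$$U_{S,W}=\bigotimes_{v\in S\setminus W}A_v\otimes\bigotimes_{v\notin S}B_v\otimes\bigotimes_{v\in S\cap W}M_v$$
and, for $h\in L_2(\xi_1)$,
$$(\Lambda h)(W,z)=\EE\Big(\big(U_{S,W}\,h(\omega,\cdot)\big)(z)\ \Big|\ W\Big).$$
The conditional expectation is taken over $\omega$, for the joint law of $(\omega,W)$ given in the statement, with $z$ fixed. Clearly, $\Lambda$ preserves expectations. By (ii) and the properties of $A_v$ and $B_v$, the number $(\Lambda h)(W,z)$ involves only values of $h$ at points satisfying \eqref{relation}. Hence $\Lambda\one_H$ vanishes outside $\mathcal R(H)$.

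{\bf Step 3:} We show that $\Lambda$ is a contraction. For fixed $\omega$, let $h=\sum_Rh_R$ be the Hoeffding decomposition in $\zeta$. Then $\Lambda h=\sum_R\Lambda h_R$ is the Hoeffding decomposition in $z$ for fixed $W$. So it is enough to prove that $\|\Lambda h_R\|_2\le\|h_R\|_2$.

Since $M_v$ annihilates mean zero functions, $U_{S,W}h_R=0$ if $R$ meets $S\cap W$. Otherwise, there is exactly one $T\subset R$ such that $T\subset S\setminus W$ and $(R\setminus T)\cap S=\varnothing$. Therefore,
$$\Lambda h_R=\sum_{T\subset R}\EE\big(\phi_{R,T}\,\one_{T\subset S\setminus W}\mid W\big),$$
where
$$\phi_{R,T}(\omega,\cdot)=\one_{(R\setminus T)\cap S=\varnothing}\Big(\bigotimes_{v\in T}A_v\otimes\bigotimes_{v\in R\setminus T}B_v\Big)h_R(\omega,\cdot).$$
The function $\phi_{R,T}$ does not depend on $W$. We apply (iii) for each $z$, integrate in $z$ and use the norm bounds from Step 2. This gives
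$$\|\Lambda h_R\|_2\le\sum_{T\subset R}\ \prod_{v\in T}\Big(\frac{64\eta p_v}{256\eta p_v}\Big)^{1/2}4^{-|R\setminus T|}\,\|h_R\|_2=\Big(\frac34\Big)^{|R|}\|h_R\|_2.\qedhere$$
\end{proof}

We now turn to the verification of condition (iii).

\begin{lemma}\label{hyper}
Let $L>0$ and let $32000Lp_v\le1$ for all $v$. Let $Y$ and $Y_1$ be Poisson sets of intensities $Lp$ and $999Lp$, let $G_1$ be an envelope of $Y_1$, and suppose that $(Y_1,G_1)$ is independent of $Y$. Let $g$ be a function of $Y$ such that
$$0\le g\le M,\qquad\EE(g\one_{B\subset Y})\le\gamma\,(33Lp)^B,\quad B\subset I.$$
Then every real function $w$ of $W=Y\cup Y_1$ satisfies
$$\EE\Big(g\cdot\big(\EE(w\mid Y,G_1)\big)^2\Big)\le\gamma^{2/3}M^{1/3}\|w\|_2^2.$$
\end{lemma}

\begin{proof}
Set $s_v=1000Lp_v$ and $\lambda_v=\PP(v\in W)=1-e^{-s_v}$. Since $s_v\le\frac1{32}$, we have
$$\lambda_v(1-\lambda_v)\ge s_v\big(1-\tfrac32s_v\big)\ge0.95s_v.$$
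Expand
$$w=\sum_Bc_B\prod_{v\in B}(\one_{v\in W}-\lambda_v),\qquad\|w\|_2^2=\sum_Bc_B^2\prod_{v\in B}\lambda_v(1-\lambda_v).$$
Put $\beta_v=\PP(v\in Y_1\mid v\in G_1)$ and
$$u_v=\PP(v\in W\mid Y,G_1)=\one_{v\in Y}+\beta_v\one_{v\in G_1\setminus Y}.$$
Then $\EE(w\mid Y,G_1)=\sum_Bc_B\prod_{v\in B}(u_v-\lambda_v)$.

Let $(\tilde Y,\tilde G_1)$ be an independent copy of $(Y,G_1)$ and define $\tilde u_v$ accordingly. Set
$$\Phi=\sum_Bc_B\prod_{v\in B}(u_v-\tilde u_v),\qquad Q=\sum_B5^{|B|}c_B^2\prod_{v\in B}(u_v-\tilde u_v)^2.$$
Since $\EE(\Phi\mid Y,G_1)=\EE(w\mid Y,G_1)$, Jensen's inequality reduces the claim to an estimate of $\EE(g\Phi^2)$.

Exchanging the $v$-th coordinates of $(Y,G_1)$ and $(\tilde Y,\tilde G_1)$ preserves the joint law and the function $Q$, and changes the sign of $u_v-\tilde u_v$. Let $\EE_\varepsilon$ denote the average over all $2^{|I|}$ combinations of such exchanges. By Lemma \ref{bonami}, $(\EE_\varepsilon\Phi^6)^{1/3}\le Q$. Two applications of H\"older's inequality yield
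\begin{align*}
\EE(g\Phi^2)&\le\EE\big((\EE_\varepsilon g^{3/2})^{2/3}Q\big)\le M^{1/3}\EE\big((\EE_\varepsilon g)^{2/3}Q\big)\\
&\le M^{1/3}\big(\EE(gQ)\big)^{2/3}(\EE Q)^{1/3}.
\end{align*}

It remains to bound the last two expectations. We have
$$(u_v-\tilde u_v)^2\le u_v^2+\tilde u_v^2\le\one_{v\in Y}+\kappa_v,\qquad\kappa_v=\beta_v^2\one_{v\in G_1}+\tilde u_v^2.$$
The variables $\kappa_v$ are independent of each other and of $Y$. By \eqref{envelope},
$$\beta_v^2\,\PP(v\in G_1)=\beta_v\,\PP(v\in Y_1)\le\frac{s_v}{16},$$
so that $\EE\kappa_v\le Lp_v+s_v/8$. Expanding the product and using the assumption on $g$, we obtain
$$\EE\Big(g\prod_{v\in B}(u_v-\tilde u_v)^2\Big)\le\gamma\prod_{v\in B}\Big(34Lp_v+\frac{s_v}8\Big)=\gamma\prod_{v\in B}(0.159s_v).$$
As $5\cdot0.159<0.95$, it follows that $\EE(gQ)\le\gamma\|w\|_2^2$. The same computation with $g=1$ and $\gamma=1$ gives $\EE Q\le\|w\|_2^2$.
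\end{proof}

\begin{lemma}\label{dilute}
Let $(L,\delta)$ be admissible, and assume that $32(1000L+256)p_v\le1$ for all $v$. Then $(1000L+256,\delta^{5/3})$ is admissible.
\end{lemma}

\begin{proof}
Take $S,\tau,G,Y,Z_1,\dots,Z_N$ satisfying (A1)--(A3). Let $(Y_1,G_1)$ be as in Lemma \ref{hyper} and independent of all these variables. Set $W=Y\cup Y_1$ and $J=\{v:\tau_v>0\}$. The sets $S$, $J$, $G\cup G_1$ and $W$ satisfy conditions (i) and (ii) of Lemma \ref{recouple} with $1000L$ in place of $L$. It suffices to check (iii) with $\eta=\delta^{2/3}$.

Fix $T\subset I$. Let $\phi$ be a function of $(S,J,G\cup G_1)$ and let $w$ be a function of $W$ with $\|w\|_2=1$. Put $\bar w=\EE(|w|\mid Y,G_1)$. Since $Y\subset W$, integrating out $Y_1$ gives
\begin{equation}\label{dual}
\big|\EE(\phi\,\one_{T\subset S\setminus W}\,w)\big|^2\le\big(\EE(|\phi|\,\one_{T\subset S\setminus Y}\,\bar w)\big)^2\le\|\phi\|_2^2\ \EE(\one_{T\subset S\setminus Y}\,\bar w^2).
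\end{equation}
By (A3), we have $\tau_v\ge1$ on $S\setminus Y$. For $\mathbf i=(i_v)\in\{1,\dots,N\}^T$, set
$$g_{\mathbf i}(Y)=\PP\big(T\subset S\setminus Y\text{ and }\tau_v=i_v\text{ for }v\in T\ \big|\ Y\big).$$
Since $G_1$ is independent of $(S,\tau,Y)$, the last expectation in \eqref{dual} equals $\sum_{\mathbf i}\EE(g_{\mathbf i}\bar w^2)$.

We check the assumptions of Lemma \ref{hyper} for $g_{\mathbf i}$. On the event in its definition, every $v\in T$ lies in $Z_1\cup\dots\cup Z_{i_v}$. These sets are independent of $Y$. Hence
$$g_{\mathbf i}\le M_{\mathbf i}:=\prod_{v\in T}2^{i_v+9}p_v,$$
where for $i_v=N$ we use $2^Np_v\ge1$.

Next, let $B\subset I$. If $B$ meets $T$, then $g_{\mathbf i}\one_{B\subset Y}=0$. Otherwise, we use the inclusion $Y\subset S\cup G$, condition (A1), the bound $\PP(\tau_v=i)\le\delta2^{1-i}$ for $i\ge1$, and the spreadness of $S$:
\begin{align*}
\EE(g_{\mathbf i}\one_{B\subset Y})&\le\prod_{v\in T}\big(\delta2^{1-i_v}\big)\sum_{B'\subset B}\PP(T\cup B'\subset S)\,\PP(B\setminus B'\subset G)\\
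&\le\gamma_{\mathbf i}\,\big((1+32L)p\big)^B\le\gamma_{\mathbf i}\,(33Lp)^B,
\end{align*}
where $\gamma_{\mathbf i}=\prod_{v\in T}\delta2^{1-i_v}p_v$.

By Lemma \ref{hyper},
$$\sum_{\mathbf i}\EE(g_{\mathbf i}\bar w^2)\le\sum_{\mathbf i}\gamma_{\mathbf i}^{2/3}M_{\mathbf i}^{1/3}=\prod_{v\in T}\Big(2^{11/3}\delta^{2/3}p_v\sum_{i=1}^N2^{-i/3}\Big)\le(64\delta^{2/3}p)^T.$$
Substituting this into \eqref{dual} and taking the supremum over $w$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinning}]
Points with $r_v\ge1$ always belong to $R$, and the restriction of a spread set to a smaller ground set is spread. So we may assume that $r_v<1$ for all $v$. Define
$$L_0=256,\qquad L_{j+1}=1000L_j+256,\qquad\delta_j=2^{-(5/3)^j}.$$
Let $m$ be the least integer with $\delta_m\le\delta$. Then $(5/3)^{m-1}\le\log_2(1/\delta)$. Since $(5/3)^{14}>1001$, we have
$$32L_m\le32\cdot256\cdot1001^m\le32\cdot256\cdot1001\log_2^{14}(1/\delta)\le10^7\log_2^{14}(1/\delta).$$
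Thus $32L_jp_v\le r_v<1$ for all $j\le m$ and all $v$.

Apply Lemma \ref{recouple} with the parameters $(L,\delta,\eta)$ equal to $(0,1,\frac12)$, with $J=I$ and with $G=W=\varnothing$. Condition (iii) holds because $|\EE(\phi\one_{T\subset S})|^2\le p^T\|\phi\|_2^2$. Hence $(L_0,\delta_0)$ is admissible. By Lemma \ref{dilute} and induction, so is $(L_m,\delta_m)$.

Consequently, $S_{\delta_m}$ is dominated by a Poisson set of intensity $L_mp\le r$, and hence by $\PP_r$. Finally, $S_\delta$ is dominated by $S_{\delta_m}$, since $\delta_m\le\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convexity}]
Colour the points of $I$ with $q$ colours, uniformly and independently of each other and of $S$. Let $V_j$ consist of the points of $S$ whose colour is not $j$. The sets $V_1,\dots,V_q$ almost contain $S$, and each of them has the law of $S_{1/q}$. Given $V_j$, sample $R_j\supset V_j$ according to the coupling in Theorem \ref{thinning}. This proves (1).

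Let $\mathcal N$ be the family in (2). By linear programming duality, the least value of $\sum_Tw_Tp^T$ over the fractional covers of $\mathcal N$ equals the largest mass of a measure $\nu\ge0$ on $\mathcal N$ such that $\nu\{S:T\subset S\}\le p^T$ for all $T$. Taking $T=\varnothing$ shows that this mass is at most $1$. Placing the missing mass at the empty set, we obtain the law of a $p$-spread set $S$. By (1),
$$\nu(\mathcal N)\le\PP(S\in\mathcal N)\le\sum_{j=1}^q\PP(R_j\notin\mathcal D)\le\frac12.\qedhere$$
\end{proof}

\section{Proofs of Theorem \ref{rosenthal} and Corollary \ref{formula}}\label{sec4}

We first transfer Theorem \ref{thinning} from sets to vectors.

\begin{lemma}\label{vectors}
Let $g$ be $\theta_d$-dominated by $f$. Let $g'$ be obtained from $g$ by replacing each coordinate by $0$, independently, with probability $1/(d+1)$. Then $g'$ and $f$ can be coupled so that $g'\le f$.
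\end{lemma}

\begin{proof}
For $j\ge0$, let
$$\Omega_{k,j}=\big\{a\in\Omega_k\setminus\{0\}:2^{-j-1}<\PP(f_k\ge a)\le2^{-j}\big\}.$$
Let $I$ be the finite set of pairs $(k,j)$ for which $\Omega_{k,j}\ne\varnothing$, and put
$$S=\{(k,j)\in I:g_k\in\Omega_{k,j}\}.$$
If $T\subset I$ contains two pairs with the same $k$, then $\PP(T\subset S)=0$. Otherwise,
$$\PP(T\subset S)\le\PP\big(g_k\ge\min\Omega_{k,j}\text{ for }(k,j)\in T\big)\le\prod_{(k,j)\in T}\theta_d2^{-j}.$$
So $S$ is spread with $p_{k,j}=\theta_d2^{-j}$. The set associated with $g'$ in the same way has the law of $S_{1/(d+1)}$. By Theorem \ref{thinning}, we may assume that it lies in a set $R$ which contains each $(k,j)$ independently with probability $2^{-j-2}$.

Let $\tilde f_k$ be the largest element of $\{0\}\cup\bigcup_{j:(k,j)\in R}\Omega_{k,j}$. These variables are independent, and $g'\le\tilde f$. If $a\in\Omega_{k,j}$, then the elements of $\Omega_{k,i}$ with $i<j$ are smaller than $a$. Therefore,
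$$\PP(\tilde f_k\ge a)\le\sum_{i\ge j}2^{-i-2}=2^{-j-1}<\PP(f_k\ge a).$$
Thus $\tilde f$ and $f$ can be coupled, coordinate by coordinate, so that $\tilde f\le f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rosenthal}]
Colour $\{1,\dots,n\}$ with $d+1$ colours, uniformly and independently of each other and of $g$. Let $g^{(j)}$ be obtained from $g$ by replacing the coordinates of colour $j$ by $0$. Every set of at most $d$ indices avoids some colour. Hence $F(g)\le\sum_jF(g^{(j)})$, and by \eqref{quasi},
$$\|F(g)\|_E\le K\max_j\|F(g^{(j)})\|_E.$$
The function $\|F(\cdot)\|_E$ is nondecreasing, and Lemma \ref{vectors} applies to each $g^{(j)}$. The union bound gives \eqref{comparison}.

By linear programming duality, $\mathcal C_\theta(\lambda)$ is the largest mass of a measure $\nu\ge0$ on $\{x\in\Omega:\|F(x)\|_E>\lambda\}$ such that
$$\nu\{x:x\ge a\}\le\theta^{|a|}\prod_k\PP(f_k\ge a_k),\qquad a\in\Omega.$$
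The constraint with $a=0$ says that the mass is at most $1$. Adding the missing mass at $0$ does not affect the other constraints. Consequently,
\begin{equation}\label{lp}
\mathcal C_\theta(\lambda)=\max\big\{\PP(\|F(g)\|_E>\lambda):g\text{ is $\theta$-dominated by }f\big\}.
\end{equation}
The left inequality in \eqref{capacity} now follows from \eqref{comparison}. The right one holds because $f$ is $1$-dominated by itself.

For the last assertion, split $n=dm$ indices into $d$ blocks $I_1,\dots,I_d$ of size $m$, and set $F(x)=\prod_{j=1}^d\sum_{k\in I_j}x_k$. Let the $f_k$ be Bernoulli variables with mean $1/(\theta m)$. Let $g$ be the indicator of a set which contains one uniformly and independently chosen point of each block. Then $g$ is $\theta$-dominated by $f$, and $F(g)=1$. On the other hand, as $m\to\infty$,
$$\PP(F(f)>0)\to(1-e^{-1/\theta})^d\le\exp(-de^{-1/\theta})<\frac1{d+1}.$$
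So \eqref{comparison} fails at $\lambda=0$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formula}]
Let $g$ be $1$-dominated by $f$. Colour the indices with $m=\lceil d/\theta_d\rceil$ colours, uniformly and independently of each other and of $g$. For a set $D$ of $d$ colours, let $g^D$ retain the coordinates of $g$ with colour in $D$ and vanish elsewhere. Since $\PP(g^D\ge a)=(d/m)^{|a|}\PP(g\ge a)$, the vector $g^D$ is $\theta_d$-dominated by $f$. Moreover, $F(g)\le\sum_DF(g^D)$.

By \eqref{quasi}, \eqref{comparison} and \eqref{lp}, there is a constant $K'$, depending only on $d$ and $C_E$, such that
$$\mathcal C_1(K'\lambda)\le m'\,\PP(\|F(f)\|_E>\lambda),\qquad m'=(d+1)\binom md.$$
Together with the right inequality in \eqref{capacity}, this gives
$$\mu\big(t,\|F(f)\|_E\big)\le\rho(t)\le K'\mu\big(t/m',\|F(f)\|_E\big),\qquad0<t<1.$$
The assertion follows from \eqref{dilation}.
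\end{proof}

\end{document}
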